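\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,lmodern,hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Generalized Brascamp-Lieb inequality on domains]{A short proof of the generalized Brascamp-Lieb inequality on compact domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Brascamp-Lieb inequality and of the spectral gap estimate obtained by Bonnefont and Joulin on compact Euclidean domains. Their matrix intertwining calculus is replaced by Picone's identity for two real-valued functions, and the argument extends to a class of non-diagonal weights.
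\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq 2$, be a connected compact set with smooth boundary, let $\eta$ be its outer unit normal, and let $\mu$ be the probability measure on $\Omega$ with density proportional to $e^{-V}$, for a smooth function $V$. The spectral gap $\lambda_1(\Omega,\mu)$ of the operator $L=\Delta-\langle\nabla V,\nabla\rangle$ with Neumann conditions is the largest $\lambda$ such that
$$
\lambda\,\Var_\mu(g)\leq\int_\Omega|\nabla g|^2\,d\mu,\qquad g\in\cC^\infty(\Omega).
$$
When $\Omega$ is convex and the Hessian $\nabla^2V$ is positive definite, the Brascamp-Lieb inequality \cite{BL} bounds the gap from below by the least eigenvalue of $\nabla^2V$ over $\Omega$. This takes no advantage of the curvature of the boundary, and says nothing about the uniform measure. Bonnefont and Joulin \cite{BJ} showed that an auxiliary weight allows one to trade curvature of the boundary for convexity of the potential. They deduced explicit estimates for uniformly convex bodies, Subbotin distributions and generalized Orlicz balls. \smallskip

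The purpose of this note is to give a simpler proof of their main theorem, which we now recall. We write $\J\eta$ for the Jacobian matrix of $\eta$ and $\rho(A)$ for the least eigenvalue of a symmetric matrix $A$. For a matrix-valued map $M$, the matrices $\cL M$ and $\langle\nabla M,\eta\rangle$ have entries $LM_{ij}$ and $\langle\nabla M_{ij},\eta\rangle$.

\begin{theo}[{\cite[Theorem 1.1]{BJ}}]
\label{theo:main}
Let $\Omega$ and $\mu$ be as above, and let $W$ be a smooth map from $\Omega$ to the invertible diagonal matrices. Suppose that
\begin{enumerate}
\item[$(A_1)$] $K=\nabla^2V-\cL W\,W^{-1}$ is positive definite at each point of $\Omega$;
\item[$(A_2)$] $N=\J\eta-W\langle\nabla W^{-1},\eta\rangle$ satisfies $\langle\xi,N\xi\rangle\geq0$ for each vector $\xi$ tangent to $\dO$.
\end{enumerate}
Then every $g\in\cC^\infty(\Omega)$ satisfies
\begin{equation}
\label{eq:GBL}
\Var_\mu(g)\leq\int_\Omega\langle\nabla g,K^{-1}\nabla g\rangle\,d\mu,
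\end{equation}
and consequently $\lambda_1(\Omega,\mu)\geq\inf_{x\in\Omega}\rho(K(x))$.
\end{theo}

Neither $\Omega$ nor $V$ is assumed to be convex. The only earlier proof known to us is the original one. It builds on the work of Arnaudon, Bonnefont and Joulin \cite{ABJ} on the whole space, where the inequality is obtained once by semigroups and once from a weighted $\Gamma_2$ identity. All these arguments study the twisted gradient $W^{-1}\nabla f$. In \cite{BJ}, it intertwines $L$ with a matrix Schr\"odinger operator, which is integrated by parts in the variable scalar product $W^TW$. This produces a six-term formula for $\int_\Omega(Lf)^2\,d\mu$, whose terms are then examined in turn. \smallskip

Our observation is that the gradient need not be twisted. Each diagonal entry of $W$ can be compared with the corresponding partial derivative of $f$ through Picone's identity, which amounts to expanding a square. The theorem then follows from the divergence theorem for one explicit vector field. The intertwining relation, the matrix operators, the variable scalar product and the decomposition of $\int_\Omega(Lf)^2\,d\mu$ are no longer needed, and no Bochner or Reilly formula is quoted in their place. What we keep from \cite{ABJ,BJ} is the duality scheme of H\"ormander's $L^2$ method \cite{hormander}: we begin by solving a Poisson equation and end with the Cauchy-Schwarz inequality. \smallskip

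The note is organized as follows. Section \ref{sect:proof} contains the complete proof of Theorem \ref{theo:main}, and does not depend on the two complements that follow it. In Section \ref{sect:nondiag} we show that the argument is just as short for a class of non-diagonal weights. In the Appendix we check that it remains valid when the data are only of class $\cC^2$.

\section{Preliminaries and proof of Theorem \ref{theo:main}}
\label{sect:proof}

\subsection{Notation and standard facts}

Until the Appendix, smooth means $\cC^\infty$ up to the boundary. For a smooth vector field $X$, set $\dv_\mu X=e^V\dv(e^{-V}X)$. The product rule and the divergence theorem read
\begin{equation}
\label{eq:calculus}
\dv_\mu(\varphi\nabla\psi)=\varphi\,L\psi+\langle\nabla\varphi,\nabla\psi\rangle,
\qquad
\int_\Omega\dv_\mu X\,d\mu=\int_\dO\langle X,\eta\rangle\,d\sigma,
\end{equation}
where $\sigma$ is the surface measure multiplied by the density of $\mu$. Beyond calculus we use only the classical solvability of the Neumann problem, on which \cite{BJ} also relies: if $g\in\cC^\infty(\Omega)$ and $\int_\Omega g\,d\mu=0$, then there is $f\in\cC^\infty(\Omega)$ such that
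\begin{equation}
\label{eq:poisson}
-Lf=g\quad\text{in }\Omega,\qquad\langle\nabla f,\eta\rangle=0\quad\text{on }\dO,
\end{equation}
cf.\ for instance \cite[Chapter 7]{folland}. This fact involves neither $W$ nor the assumptions $(A_1)$ and $(A_2)$. \smallskip

Finally, write $W=\diag(w_1,\ldots,w_d)$. The functions $w_i$ do not vanish, and
$$
K=\nabla^2V-\diag\left(\frac{Lw_i}{w_i}\right),
\qquad
N=\J\eta+\diag\left(\frac{\langle\nabla w_i,\eta\rangle}{w_i}\right).
$$

\subsection{Picone's identity}

The weight will enter through the following scalar identity.

\begin{lem}
\label{lem:picone}
If $v$ and $w$ are smooth functions and $w$ does not vanish, then
$$
\dv_\mu\left(v\nabla v-\frac{v^2}{w}\nabla w\right)=v\,Lv-\frac{Lw}{w}\,v^2+\left|\nabla v-\frac vw\nabla w\right|^2.
$$
\end{lem}

\begin{proof}
By the product rule in \eqref{eq:calculus}, the left-hand side equals
\[
v\,Lv-\frac{v^2}{w}\,Lw+|\nabla v|^2-2\,\frac vw\,\langle\nabla v,\nabla w\rangle+\frac{v^2}{w^2}\,|\nabla w|^2.\qedhere
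\]
\end{proof}

The identity goes back to Picone \cite{picone} in dimension one. Its integrated form is the usual route to Hardy inequalities, and is the key step in the Lyapunov function approach to the Poincar\'e inequality of Bakry, Barthe, Cattiaux and Guillin \cite{BBCG}. Applying a scalar inequality to each partial derivative is also a familiar step in the $L^2$ method. It is done with Poincar\'e type inequalities by Helffer \cite{helffer}, by Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, by Klartag \cite{klartag}, and recently by Cordero-Erausquin, Livshyts and Rotem \cite{CLR}. The tangential differentiation of the Neumann condition below is the standard one behind Reilly's formula, cf.\ \cite{KM}. Our contribution is only to notice that these tools suffice for Theorem \ref{theo:main}.

\subsection{Proof of Theorem \ref{theo:main}}
\label{sect:mainproof}

\begin{proof}
We may assume that $\int_\Omega g\,d\mu=0$. Let $f$ solve \eqref{eq:poisson}, write $u=(u_1,\ldots,u_d)=\nabla f$, and set
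$$
X=\sum_{i=1}^d\left(u_i\nabla u_i-\frac{u_i^2}{w_i}\nabla w_i\right).
$$
Differentiating $-Lf=g$ gives $Lu_i=(\nabla^2V\,u)_i-\partial_ig$. Hence Lemma \ref{lem:picone}, with the squares dropped, yields
\begin{equation}
\label{eq:inside}
\dv_\mu X\geq\langle u,Ku\rangle-\langle u,\nabla g\rangle\quad\text{in }\Omega.
\end{equation}
On $\dO$ the field $u$ is tangent, so we may differentiate $\langle u,\eta\rangle=0$ in the direction $u$. This gives $\langle\nabla^2f\,u,\eta\rangle=-\langle u,\J\eta\,u\rangle$. Since $\sum_iu_i\nabla u_i=\nabla^2f\,u$, we obtain from $(A_2)$ that
\begin{equation}
\label{eq:boundary}
\langle X,\eta\rangle=-\langle u,Nu\rangle\leq0\quad\text{on }\dO.
\end{equation}
Thus $\int_\Omega\dv_\mu X\,d\mu\leq0$, and integrating \eqref{eq:inside} gives
\begin{equation}
\label{eq:energy}
\int_\Omega\langle u,Ku\rangle\,d\mu\leq\int_\Omega\langle u,\nabla g\rangle\,d\mu=-\int_\Omega g\,Lf\,d\mu=\Var_\mu(g).
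\end{equation}
By $(A_1)$ and the Cauchy-Schwarz inequality, $2\langle u,\nabla g\rangle\leq\langle u,Ku\rangle+\langle\nabla g,K^{-1}\nabla g\rangle$. Integrating and using \eqref{eq:energy}, we get
$$
2\Var_\mu(g)\leq\Var_\mu(g)+\int_\Omega\langle\nabla g,K^{-1}\nabla g\rangle\,d\mu,
$$
which is \eqref{eq:GBL}. Lastly, $\kappa=\inf_\Omega\rho(K)$ is positive by compactness and $K^{-1}\leq\kappa^{-1}I$, so that $\lambda_1(\Omega,\mu)\geq\kappa$.
\end{proof}

The squares dropped in \eqref{eq:inside} add up to $\sum_iw_i^2|\nabla(u_i/w_i)|^2$. This is also the interior term discarded in \cite{BJ}, reached here without the matrix computation.

\section{A class of non-diagonal weights}
\label{sect:nondiag}

The decomposition in \cite{BJ} is established for general invertible weights, so one may ask whether the proof above is short only because $W$ is diagonal. It is not. The field $X$ depends on $W$ through the matrices $\partial_kW\,W^{-1}$ alone, and completing the square requires only that they be symmetric.

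\begin{prop}
\label{prop:nondiag}
Let $B_1,\ldots,B_d$ be smooth maps from $\Omega$ to the symmetric $d\times d$ matrices. Then Theorem \ref{theo:main} remains true with
$$
K=\nabla^2V-\sum_{k=1}^d\left(\partial_kB_k-\partial_kV\,B_k+B_k^2\right),
\qquad
N=\J\eta+\sum_{k=1}^d\eta_kB_k.
$$
\end{prop}

\begin{proof}
Take $g$ and $u$ as before, and let $X$ have components $X_k=\langle u,\partial_ku-B_ku\rangle$. By the symmetry of $B_k$,
\begin{align*}
\dv_\mu X&=\sum_iu_i\,Lu_i+\sum_k\Big(|\partial_ku|^2-2\langle\partial_ku,B_ku\rangle-\langle u,(\partial_kB_k-\partial_kV\,B_k)u\rangle\Big)\\
&=\langle u,Ku\rangle-\langle u,\nabla g\rangle+\sum_k|\partial_ku-B_ku|^2.
\end{align*}
On $\dO$ we have $\langle X,\eta\rangle=\langle\nabla^2f\,u,\eta\rangle-\sum_k\eta_k\langle u,B_ku\rangle=-\langle u,Nu\rangle$. Hence \eqref{eq:inside} and \eqref{eq:boundary} hold, and the rest of the proof is unchanged.
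\end{proof}

This is Legendre's classical device of completing a square by adding a divergence; see Protter \cite{protter} for its use in scalar eigenvalue bounds. Suppose that $W$ is invertible and that each $W^T\partial_kW$ is symmetric, which is the symmetry condition of \cite{ABJ}. Then $B_k=\partial_kW\,W^{-1}$ is symmetric, and the relations
$$
\partial_kB_k+B_k^2=\partial_k^2W\,W^{-1},\qquad B_k=-W\,\partial_k(W^{-1})
$$
give back the expressions of $K$ and $N$ in Theorem \ref{theo:main}. This case can also be read off from \cite[Lemmas 2.1 and 2.2]{BJ}. In Proposition \ref{prop:nondiag}, however, the $B_k$ need not come from any $W$. For extensions of the twisted gradient method itself, in particular to manifolds, we refer to Huguet \cite{huguet}.

\section{Appendix}

The proof in \cite{BJ}, like the one in Section \ref{sect:proof}, works with a solution of \eqref{eq:poisson} that is smooth up to the boundary. Since $\cC^2$ boundaries are also mentioned there, we verify that Theorem \ref{theo:main} holds when $\dO$, $V$ and $W$ are only of class $\cC^2$. \smallskip

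For centered $g$, the Lax-Milgram theorem provides a weak solution $f\in H^1(\Omega)$ of \eqref{eq:poisson}. On a bounded $\cC^2$ domain, a weak solution of the homogeneous Neumann problem whose Laplacian is in $L^2$ belongs to $H^2$, cf.\ \cite[Chapter 2]{grisvard}. As $\Delta f=\langle\nabla V,\nabla f\rangle-g$, we get $f\in H^2(\Omega)$. Then $\Delta f\in H^1(\Omega)$, so that $f\in H^3_{\mathrm{loc}}$ in the interior. It follows that the field $X$ of Section \ref{sect:mainproof} is in $W^{1,1}_{\mathrm{loc}}$ and satisfies \eqref{eq:inside} almost everywhere. Only the inequality in \eqref{eq:energy} needs a further argument. \smallskip

The distance $\delta$ to $\dO$ is $\cC^2$ in a collar of the boundary \cite[Lemma 14.16]{GT}. In this collar we extend $\eta$ as $-\nabla\delta$, which extends $N$ continuously, and we set $h=\langle u,\eta\rangle$. The function $h$ is in $H^1$, has zero trace on $\dO$, and
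$$
\langle X,\eta\rangle=\langle u,\nabla h\rangle-\langle u,Nu\rangle.
$$
Fix a smooth non-decreasing function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\ve>0$, put $\theta_\ve=\ve^{-1}\chi'(\delta/\ve)$. Testing \eqref{eq:inside} against $\chi(\delta/\ve)$ gives
\begin{equation}
\label{eq:cutoff}
\int_\Omega\chi(\delta/\ve)\,\langle u,Ku-\nabla g\rangle\,d\mu
\leq\int_\Omega\theta_\ve\langle u,\nabla h\rangle\,d\mu-\int_\Omega\theta_\ve\langle u,Nu\rangle\,d\mu.
\end{equation}
Since $u\in H^1(\Omega)$, the maps $y\mapsto u(y-t\eta(y))$ converge in $L^2(\dO)$ to the trace of $u$ as $t\downarrow0$. The last integral therefore tends to $\int_\dO\langle u,Nu\rangle\,d\sigma$, which is non-negative by $(A_2)$. Next, as $\dv_\mu u=-g$, an integration by parts gives
$$
\int_\Omega\theta_\ve\langle u,\nabla h\rangle\,d\mu=\int_\Omega\left(\theta_\ve\,gh+\ve^{-2}\chi''(\delta/\ve)\,h^2\right)d\mu.
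$$
This tends to $0$. Indeed $h$ has zero trace, so that integration along the normals yields
$$
\int_{\{\delta<2\ve\}}h^2\,d\mu\leq C\ve^2\int_{\{\delta<2\ve\}}|\nabla h|^2\,d\mu=o(\ve^2).
$$
Letting $\ve\to0$ in \eqref{eq:cutoff} proves \eqref{eq:energy}, and the proof ends as before.

\end{document}
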